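\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\ch{\mathfrak{a}_{+}}
\newcommand\Hk{\mathcal{H}}
\newcommand\Al{\mathcal{A}}
\newcommand\Lr{\mathscr{L}}
\newcommand\Sn{\mathcal{S}_{n}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

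\title[Wavelets on Spectra of Hermitian Matrices]
{A Short Proof of the Wavelet Theorem on Spectra of Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langen and R\"osler introduced a multiresolution analysis for $U(n)$-invariant
functions on the Hermitian $n\times n$ matrices. They characterized its
orthonormal wavelet bases by the unitarity of a matrix of filters, and showed
that there is always a basis generated by $2^n-1$ wavelets. We give a short,
self-contained proof of this theorem and of their criterion for scaling
functions.

The wavelet theorem is read off from one unitary map, which cuts a fundamental
domain of $\Sn\ltimes 2\pi\Z^n$ into $2^n$ congruent pieces. The criterion for
scaling functions is obtained without any information on the density or the
support of the hypergroup convolution.
\end{abstract}

\maketitle

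\section{Introduction}

A dyadic multiresolution analysis (MRA) of $L^2(\R^n)$ yields an orthonormal
basis made of the translates and dilates of $2^n-1$ functions. The possible
choices of these functions are described by a unitary matrix of periodic
filters, see \cite{Woj97}. For functions invariant under a compact group of
rotations one would like a basis with the same invariance, and this rules out
ordinary translations. Rauhut and R\"osler \cite{RR05} replaced them by
spherical means and obtained such bases for radial functions on $\R^3$. Langen
and R\"osler \cite{LR25} extended the construction to functions on the space
$\Herm(n)$ of Hermitian matrices which are \emph{radial}, that is, invariant
under conjugation by $U(n)$.

Their main theorem characterizes the orthonormal wavelet bases of a radial MRA
by a unitary $2^n\times2^n$ matrix, and shows that such bases exist
(\cite[Thm.~4.3, Cor.~4.4]{LR25}; we refer to the arXiv version throughout).
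The proof passes through a quadrature identity for the filter, an orthogonality
test by mixed periodizations, and a description of the wavelet space
(\cite[Lemma~3.11, Props.~4.1, 4.2]{LR25}). A companion theorem decides when a
function generates a radial MRA (\cite[Thm.~3.9]{LR25}), and this is the most
technical part of their work. To see that the scale spaces intersect trivially,
they estimate the generalized translation pointwise. This requires the spherical
functions of $SL(n,\C)/SU(n)$, the density and support theorems of Graczyk and
Sawyer \cite{GS02}, and a monotonicity result of Graczyk and Loeb \cite{GL95}.
We know of no other proof of these theorems.

Here we prove both at full strength, with none of the ingredients just listed.
The main observation is that if $\Omega$ is a fundamental domain for
$\Sn\ltimes2\pi\Z^n$, then so is the union of the $2^n$ sets
$\frac12\Omega+p$, $p\in\{0,\pi\}^n$. This identifies a scale space with
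$L^2(\frac12\Omega;\C^{2^n})$. The generalized translates of the scaling function
and of the wavelets become the rows of the filter matrix, multiplied by a scalar
orthonormal basis. Orthogonality, completeness and the number of wavelets are
then settled together. Moreover, the rows can be prescribed freely on
$\frac12\Omega$, which gives wavelets by an explicit formula. The triviality of
the intersection takes one application of the Cauchy--Schwarz inequality on the
transform side. Beyond elementary Fourier analysis, we use only the Weyl
integration formula and the Harish-Chandra--Itzykson--Zuber formula, on which
the setting of \cite{LR25} is built as well.

The tools have classical models. Multiplying a radial function by the Vandermonde
determinant goes back to Harish-Chandra \cite{HC57}. Treating all filters as one
unitary operator is customary in subband coding, see \cite{BJ00}, and the
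completion of a row to a unitary matrix is a familiar step, see \cite{JS94}.
Lemma~\ref{lem:matrix} is an elementary case of fiberization
\cite{Bow00, Ive15}, a method which was combined with fundamental domains of
crystallographic groups in \cite{BCHM20}. Our estimate for the intersection
adapts the one-dimensional argument in \cite[Sect.~2.1]{HW96}.
Proposition~\ref{prop:basic} and the use of Parseval's identity for the density
of the union follow \cite{RR05, LR25}. All of these steps are proved below.

Section~\ref{sec:radial} fixes the setting and contains two lemmas. Scaling
functions are treated in Section~\ref{sec:mra}, and the wavelet theorem in
Section~\ref{sec:wavelets}. The remaining sections are supplements:
Section~\ref{sec:scaling} recovers the link with classical scaling functions,
and the appendix explains how the proofs read for other compact Lie groups.

\section{Radial Analysis and Fundamental Domains}\label{sec:radial}

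Relations between measurable functions or sets are understood up to null sets.
Let $n\ge2$ and
\[
 \ch=\{x\in\R^n: x_1>\dots>x_n\},\qquad
 \varpi(x)=\prod_{k<l}(x_k-x_l),\qquad
 \Lr=L^2(\overline{\ch},\varpi^2dx).
\]
The degree of $\varpi$ is $d=n(n-1)/2$. We regard vectors as diagonal matrices
and write $\sigma$ for the ordered spectrum. By the Weyl integration formula
\cite[Thm.~10.1.4]{Far08}, the map $f\mapsto F=f\circ\sigma$ is a constant
multiple of a unitary map from $\Lr$ onto the radial functions in
$L^2(\Herm(n))$. Through it, the Fourier transform with kernel
$(2\pi)^{-n^2/2}e^{-i\tr(YY')}$ induces a unitary operator $\Hk$ on $\Lr$, the
\emph{Hankel transform}. In the same way, the operators
\[
 F\mapsto a^{-n^2/2}F(\cdot/a)\quad(a>0),\qquad
 F\mapsto\int_{U(n)}F(\,\cdot+uyu^{-1})\,du\quad(y\in\ch)
\]
induce the unitary \emph{dilations} $D_a$ and the \emph{generalized
translations} $T_y$. The usual rules for the Fourier transform show that
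$\Hk D_a=D_{1/a}\Hk$, and that $\Hk(T_yf)(\xi)$ is $\Hk f(\xi)$ multiplied by
\begin{equation}\label{eq:HCIZ}
 \int_{U(n)}e^{i\tr(uyu^{-1}\xi)}du
 =\frac{c_n}{i^{d}\varpi(y)\varpi(\xi)}
 \sum_{w\in\Sn}\sgn(w)e^{i\langle wy,\xi\rangle},
 \qquad c_n=\prod_{k=1}^{n-1}k!\,.
\end{equation}
Equation \eqref{eq:HCIZ} is the Harish-Chandra--Itzykson--Zuber formula
\cite{HC57, IZ80}.

Let $P_+=\Z^n\cap\overline{\ch}$ and $\rho=\frac12(n-1,n-3,\dots,1-n)$. For
$\phi\in\Lr$ and $\lambda\in P_+$ put
\[
 \phi_\lambda=M_\lambda T_{\lambda+\rho}\,\phi,\qquad
 M_\lambda=\frac{\varpi(\lambda+\rho)}{(2\pi)^{n/2}c_n},
\]
and define
\[
 \Delta(\xi)=\sum_{w\in\Sn}\sgn(w)e^{i\langle w\rho,\xi\rangle},\qquad
 S_\lambda(\xi)=\frac{i^{-d}}{(2\pi)^{n/2}\Delta(\xi)}
 \sum_{w\in\Sn}\sgn(w)e^{i\langle w(\lambda+\rho),\xi\rangle}.
\]
Up to a constant, $S_\lambda$ is a Schur function, hence a symmetric Laurent
polynomial in $e^{i\xi_1},\dots,e^{i\xi_n}$. In particular it is bounded, and
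$S_0$ is a nonzero constant.

We extend $\Hk f$ symmetrically to $\R^n$ and work with the alternating function
$\Al f=\varpi\,\Hk f$. The map $f\mapsto\Al f|_{\ch}$ is unitary from $\Lr$ onto
the unweighted space $L^2(\ch)$, and the rules above become
\begin{equation}\label{eq:rules}
 \Al\phi_\lambda=S_\lambda\Delta\,\Hk\phi,\qquad
 \Al(D_af)(\xi)=a^{n/2}\Al f(a\xi).
\end{equation}
This is all that we shall use about translations and dilations.

\begin{remark}\label{rem:constants}
The constant $M_\lambda$ of \cite{LR25} is $\kappa=(2\pi)^{n/2}/\sqrt{n!}$ times
ours. Using it amounts to multiplying all generators by $\kappa$. This has no
effect on Theorem~\ref{thm:wavelets}, Corollary~\ref{cor:existence} or the
criterion in Theorem~\ref{thm:mra}. It only rescales the value $|\Hk\phi(0)|$ of
an orthonormal scaling function and the constant in \eqref{eq:classical}, and
our choice is the one that produces the values stated in \cite{LR25}. The
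exponent in $D_a$ also differs from the one printed there; unitarity forces
$n^2/2$.
\end{remark}

Let $I=2\pi\Z^n$, $Q=(-\pi,\pi)^n$ and $\Pi=\{0,\pi\}^n$, so that $\Pi$
represents $\frac12I/I$. Let $\Gamma$ be the group of maps
$\xi\mapsto w(\xi+q)$ with $w\in\Sn$ and $q\in I$. From now on,
\emph{invariant} means $\Gamma$-invariant. The function $\Delta$ is alternating
and nonzero a.e., and $\Delta(\xi+q)=\pm\Delta(\xi)$ for $q\in I$. Thus
$|\Delta|$ is invariant, as are the $S_\lambda$. Let $X$ be the Hilbert space of
invariant measurable functions $\beta$ with
\[
 \|\beta\|_X^2=\frac1{n!}\int_Q|\beta\Delta|^2\,d\xi<\infty .
\]
A \emph{cell} is a bounded measurable set whose images under the elements of
$\Gamma$ partition $\R^n$. Examples are $\Omega_0=\ch\cap Q$ and its
$\Gamma$-images. Every measurable function on a cell has a unique invariant
extension.

\begin{lemma}\label{lem:cells}
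Let $\Omega$ be a cell.
\begin{enumerate}
\item The sets $\frac12\Omega+p$, $p\in\Pi$, are disjoint, and their union is a
cell.
\item If $h\ge0$ is measurable and symmetric, then
$\int_{\ch}h\,d\xi=\int_\Omega\sum_{q\in I}h(\xi+q)\,d\xi$.
\item The map $\beta\mapsto\beta\Delta|_\Omega$ is unitary from $X$ onto
$L^2(\Omega)$.
\item $(S_\lambda)_{\lambda\in P_+}$ is an orthonormal basis of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Scaling by $\frac12$ shows that the sets $w(\frac12\Omega+l)$, with
$w\in\Sn$ and $l\in\frac12I$, partition $\R^n$. Each $l$ is uniquely a sum $p+q$
with $p\in\Pi$ and $q\in I$.

(2) Both sides equal $\frac1{n!}\int_{\R^n}h\,d\xi$.

(3) The map is isometric by (2) with $h=|\beta\Delta|^2\one_Q$. It is onto by
invariant extension.

(4) Multiplication by $\Delta$ identifies $X$ with the alternating functions in
$L^2(Q,d\xi/n!)$. The functions $(2\pi)^{-n/2}e^{i\langle\mu,\xi\rangle}$,
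$\mu\in\rho+\Z^n$, form an orthonormal basis of $L^2(Q)$ which is permuted by
$\Sn$. The coefficients of an alternating function are alternating in $\mu$. So
they vanish unless $\mu$ has distinct entries, and then $\mu=w(\lambda+\rho)$
for a unique pair $(w,\lambda)\in\Sn\times P_+$. Grouping the exponentials by
orbits gives the claim.
\end{proof}

A family $(f_\nu)$ in a Hilbert space is a \emph{Riesz sequence with bounds}
$A,B>0$ if $A\sum|c_\nu|^2\le\|\sum c_\nu f_\nu\|^2\le B\sum|c_\nu|^2$ for all
finite sums. For $A=B=1$ this means that the family is orthonormal. Elements of
$\C^N$ are written as rows.

\begin{lemma}\label{lem:matrix}
Let $\Omega\subseteq\R^n$ have finite positive measure, let $(e_\lambda)$ be an
orthonormal basis of $L^2(\Omega)$, and let $G\colon\Omega\to\C^{r\times N}$ be
measurable, with rows $g_k$. Then the family $(e_\lambda g_k)_{\lambda,k}$ is
\begin{enumerate}
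\item a Riesz sequence in $L^2(\Omega;\C^N)$ with bounds $A,B$ if and only if,
for almost all $\xi$, we have $A|v|^2\le|vG(\xi)|^2\le B|v|^2$ for all
$v\in\C^r$;
\item an orthonormal basis of $L^2(\Omega;\C^N)$ if and only if $r=N$ and $G$ is
unitary a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
The family is the image under $h\mapsto hG$ of the orthonormal basis
$(e_\lambda\varepsilon_k)$ of $L^2(\Omega;\C^r)$, where the $\varepsilon_k$ are
the standard unit vectors. This proves both ``if'' parts.

Suppose that the family is a Riesz sequence with bounds $A,B$. Then
$A\|h\|^2\le\|hG\|^2\le B\|h\|^2$ on a dense subspace. The continuous extension
is still given by $h\mapsto hG$, because $L^2$-convergent sequences have a.e.\
convergent subsequences. Taking $h=\one_Ev$, with $E\subseteq\Omega$ measurable
and $v$ in a countable dense set, proves (1). If the family is an orthonormal
basis, the rows of $G$ are therefore orthonormal a.e. They also span $\C^N$
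a.e., since each of the $N$ constant unit vectors has the form $hG$.
\end{proof}

\section{Radial Multiresolution Analysis}\label{sec:mra}

For $\phi\in\Lr$, let $V_0$ be the closed span of
$(\phi_\lambda)_{\lambda\in P_+}$ and let $V_j=D_{2^{-j}}V_0$ for $j\in\Z$. We
say that $\phi$ satisfies \emph{(RB)} if $(\phi_\lambda)$ is a Riesz sequence,
and we call $\phi$ \emph{orthonormal} if $(\phi_\lambda)$ is orthonormal. The
following restates \cite[Def.~3.1]{LR25}.

\begin{definition}
The sequence $(V_j)_{j\in\Z}$ is a \emph{radial MRA} with \emph{scaling
function} $\phi$ if $\phi$ satisfies (RB), $V_j\subseteq V_{j+1}$ for all $j$,
$\bigcap_jV_j=\{0\}$, and $\bigcup_jV_j$ is dense in $\Lr$.
\end{definition}

We put
\[
 P_\phi(\xi)=\sum_{q\in I}|\Hk\phi(\xi+q)|^2,\qquad
 \delta(\xi)=\frac{\Delta(\xi)}{\Delta(2\xi)} .
\]
The function $\delta$ is symmetric, and $P_\phi$ and $|\delta|$ are invariant.

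\begin{proposition}\label{prop:basic}
A function $\phi\in\Lr$ satisfies (RB) with bounds $A,B$ if and only if
$A\le P_\phi\le B$ a.e. In this case the following hold.
\begin{enumerate}
\item The formula $\Al(R\beta)=\beta\Delta\,\Hk\phi$ defines a bijection
$R\colon X\to V_0$, and $A\|\beta\|_X^2\le\|R\beta\|^2\le B\|\beta\|_X^2$.
\item The function $\phi^*$ given by $\Hk\phi^*=P_\phi^{-1/2}\Hk\phi$ is
orthonormal and has the same spaces $V_j$.
\item Let $\psi\in\Lr$. All $\psi_\lambda$ lie in $V_1$ if and only if
\begin{equation}\label{eq:twoscale}
 \Hk\psi(2\xi)=\beta(\xi)\delta(\xi)\Hk\phi(\xi)
\end{equation}
for some $\beta\in X$. Then $\beta$ is unique, and
$D_2\psi_\lambda=R\bigl(2^{n/2}S_\lambda(2\,\cdot)\beta\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}(2),
\begin{equation}\label{eq:norm}
 \int_{\ch}|\beta\Delta\,\Hk\phi|^2\,d\xi
 =\int_{\Omega_0}|\beta\Delta|^2P_\phi\,d\xi\qquad(\beta\in X).
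\end{equation}
For a finite sum $\beta=\sum c_\lambda S_\lambda$, the left side equals
$\|\sum c_\lambda\phi_\lambda\|^2$ by \eqref{eq:rules}. Hence $P_\phi$ is finite
a.e., and the first assertion is Lemma~\ref{lem:matrix}(1) with
$e_\lambda=S_\lambda\Delta$ and the $1\times1$ matrix $G=P_\phi^{1/2}$.

Now (1) follows from \eqref{eq:norm} and $RS_\lambda=\phi_\lambda$. Part (2)
holds because $P_{\phi^*}=1$ and $P_\phi^{-1/2}X=X$. For (3), note that
\eqref{eq:rules} gives
\[
 \Al(D_2\psi_\lambda)(\xi)=2^{n/2}S_\lambda(2\xi)\Delta(2\xi)\Hk\psi(2\xi).
\]
If $D_2\psi_0\in V_0$, this formula and (1) yield \eqref{eq:twoscale}, since
$S_0$ is a nonzero constant. Conversely, $S_\lambda(2\,\cdot)$ is bounded and
invariant, so \eqref{eq:twoscale} yields the stated expression for
$D_2\psi_\lambda$. Its case $\lambda=0$ determines $\beta$.
\end{proof}

In particular, the $V_j$ are nested if and only if \eqref{eq:twoscale} holds for
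$\psi=\phi$. The corresponding $\beta$ is denoted by $\gamma$.

\begin{theorem}[{\cite[Thm.~3.9]{LR25}}]\label{thm:mra}
Let $\phi\in\Lr$ satisfy (RB) with bounds $A,B$. Then $\bigcap_jV_j=\{0\}$.
Assume in addition that the $V_j$ are nested and that $|\Hk\phi|$ is continuous
at $0$. Then the $V_j$ form a radial MRA exactly when $\Hk\phi(0)\neq0$, and in
that case $A\le|\Hk\phi(0)|^2\le B$. In particular, $|\Hk\phi(0)|=1$ if $\phi$
is an orthonormal scaling function.
\end{theorem}

\begin{proof}
\emph{The intersection.} The function $\Hk\phi$ is square integrable without
weight, since $\int_{\R^n}|\Hk\phi|^2=\int_QP_\phi<\infty$. Let
$f\in\bigcap_jV_j$. For each $j\ge0$ we can write $f=D_{2^j}R\beta_j$ with
$\|\beta_j\|_X^2\le\|f\|^2/A$, so that
\[
 \Al f(\xi)=(\beta_j\Delta)(2^j\xi)\cdot2^{jn/2}\Hk\phi(2^j\xi).
\]
Fix $q\in I$ and $s>0$, and let $E=\{\xi\in Q+q:|\xi|\ge s\}$. By periodicity,
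the integral of $|(\beta_j\Delta)(2^j\xi)|^2$ over $Q+q$ is
$n!\,\|\beta_j\|_X^2$. The Cauchy--Schwarz inequality therefore gives
\[
 \Bigl(\int_E|\Al f|\,d\xi\Bigr)^2
 \le\frac{n!\,\|f\|^2}{A}\int_{|\xi|\ge2^js}|\Hk\phi|^2\,d\xi
 \longrightarrow0\qquad(j\to\infty).
\]
As $q$ and $s$ are arbitrary, $f=0$.

\emph{The union.} Let $\pr_j$ and $\pr$ be the orthogonal projections onto $V_j$
and onto the closure of $\bigcup_jV_j$. Since the spaces are nested,
$\pr_j\to\pr$ strongly. Let $f\in\Lr$ be such that $\Al f$ has bounded support,
and put $f_j=D_{2^j}f$. For large $j$ the function $\Al f_j$ is supported in
$Q$, and so
\[
 \langle f_j,\phi^*_\lambda\rangle
 =\bigl\langle\Al f_j\,\overline{\Hk\phi^*},\,
 S_\lambda\Delta\bigr\rangle_{L^2(\Omega_0)}.
\]
Here $|\Hk\phi^*|\le1$. Parseval's identity in $V_0$ and in $L^2(\Omega_0)$
gives
\[
 \|\pr_jf\|^2=\|\pr_0f_j\|^2
 =\int_{\ch}|\Al f(\xi)|^2\,
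 \frac{|\Hk\phi(2^{-j}\xi)|^2}{P_\phi(2^{-j}\xi)}\,d\xi .
\]
Using $A\le P_\phi\le B$ and letting $j\to\infty$, we obtain
\[
 A\,\|\pr f\|^2\le|\Hk\phi(0)|^2\|f\|^2\le B\,\|\pr f\|^2 .
\]
By density, this holds for all $f\in\Lr$. If $\Hk\phi(0)=0$, then $\pr=0$.
Otherwise the projection $\pr$ is injective, hence the identity, and
$A\le|\Hk\phi(0)|^2\le B$.
\end{proof}

\section{Orthonormal Wavelets}\label{sec:wavelets}

In this section $(V_j)$ is any radial MRA with an orthonormal scaling function
$\phi$; no continuity of $\Hk\phi$ is assumed. The map $R\colon X\to V_0$ is
then unitary. The wavelet spaces are $W_j=V_{j+1}\ominus V_j=D_{2^{-j}}W_0$.

\begin{theorem}[{\cite[Thm.~4.3]{LR25}}]\label{thm:wavelets}
Let $\psi^1,\dots,\psi^{r-1}\in\Lr$ and put $\beta^0=\gamma$. Each of the
following conditions implies the others.
\begin{enumerate}
\item The functions $\psi^k_\lambda=M_\lambda T_{\lambda+\rho}\psi^k$, with
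$1\le k<r$ and $\lambda\in P_+$, form an orthonormal basis of $W_0$.
\item We have $r=2^n$, and there are $\beta^1,\dots,\beta^{r-1}\in X$ such that
\begin{equation}\label{eq:wavelets}
 \Hk\psi^k(2\xi)=\beta^k(\xi)\delta(\xi)\Hk\phi(\xi)
\end{equation}
and such that the matrix
\[
 G(\xi)=\bigl((\beta^k\delta)(\xi+p)\bigr)_{0\le k<r,\;p\in\Pi}
\]
is unitary for almost all $\xi\in\R^n$.
\item The same as (2), with unitarity required only for almost all
$\xi\in\frac12\Omega_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\psi^0=\phi$. Since $V_1=V_0\oplus W_0$, condition (1) says that the
$D_2\psi^k_\lambda$ with $0\le k<r$ form an orthonormal basis of $V_0$. By
Proposition~\ref{prop:basic}(3), it implies \eqref{eq:wavelets} with unique
$\beta^k\in X$. So we may assume \eqref{eq:wavelets} throughout.

Let $\Omega$ be any cell, and define
\[
 Z\colon X\to L^2(\tfrac12\Omega;\C^{2^n}),\qquad
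 Z\beta(\xi)=\Delta(2\xi)\,\bigl((\beta\delta)(\xi+p)\bigr)_{p\in\Pi}.
\]
Since $2p\in I$, the $p$-th entry is $\pm(\beta\Delta)(\xi+p)$. Up to signs, $Z$
thus lists the restrictions of $\beta\Delta$ to the sets $\frac12\Omega+p$. By
Lemma~\ref{lem:cells}(1) and (3), $Z$ is unitary. Let $g_k$ be the $k$-th row of
$G$. Proposition~\ref{prop:basic}(3) and the relation
$S_\lambda(2\xi+2p)=S_\lambda(2\xi)$ give
\begin{equation}\label{eq:key}
 ZR^{-1}D_2\psi^k_\lambda=e_\lambda\,g_k,\qquad
 e_\lambda(\xi)=2^{n/2}(S_\lambda\Delta)(2\xi).
\end{equation}
The $e_\lambda$ form an orthonormal basis of $L^2(\frac12\Omega)$ by
Lemma~\ref{lem:cells}(3) and (4). Hence, by Lemma~\ref{lem:matrix}(2),
condition (1) holds if and only if $r=2^n$ and $G$ is unitary a.e.\ on
$\frac12\Omega$.

Taking $\Omega=\Omega_0$ proves (1)$\Leftrightarrow$(3). As $\Omega$ runs through
the countably many $\Gamma$-images of $\Omega_0$, the sets $\frac12\Omega$ cover
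$\R^n$. This proves (1)$\Leftrightarrow$(2).
\end{proof}

Other representatives of $\frac12I/I$ change the columns of $G$ at most by
signs, so the choice of $\Pi$ is immaterial.

\begin{corollary}[{\cite[Cor.~4.4]{LR25}}]\label{cor:existence}
There are $\psi^1,\dots,\psi^{2^n-1}\in\Lr$ such that, for every $j\in\Z$, the
family $(D_{2^{-j}}\psi^k_\lambda)_{k,\lambda}$ is an orthonormal basis of $W_j$.
Together these families form an orthonormal basis of $\Lr$.
\end{corollary}

\begin{proof}
For $k=0$, identity \eqref{eq:key} involves $\phi$ alone. As $\phi$ is
orthonormal, Lemma~\ref{lem:matrix}(1) shows that $|g_0|=1$ a.e.\ on
$\frac12\Omega_0$. On this set we complete $g_0$ by a Householder reflection.
Write its first entry as $\theta t$ with $t\ge0$ and $|\theta|=1$, where
$\theta=1$ if $t=0$. Put
\[
 \varepsilon=(1,0,\dots,0),\qquad v=g_0+\theta\varepsilon,\qquad
 H=\theta\Bigl(\frac{v^*v}{1+t}-\mathrm{Id}\Bigr).
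\]
The matrix $H$ is measurable, and it is unitary because $|v|^2=2(1+t)$. Since
$\varepsilon v^*=\bar\theta(1+t)$, its top row is $\varepsilon H=g_0$. By
Lemma~\ref{lem:cells}(1), the prescription
\[
 (\beta^k\delta)(\xi+p)=H_{kp}(\xi)\qquad
 (\xi\in\tfrac12\Omega_0,\ p\in\Pi,\ 1\le k<2^n)
\]
defines each $\beta^k$ on a cell. We extend it invariantly. Then
$|\beta^k\delta|\le1$ on $\R^n$. It follows that
$|\beta^k\Delta|\le|\Delta(2\,\cdot)|$, so that $\beta^k\in X$, and that
\eqref{eq:wavelets} defines an element $\psi^k\in\Lr$. Now $G=H$ on
$\frac12\Omega_0$, and Theorem~\ref{thm:wavelets} gives the assertion for $W_0$.
The rest follows by dilation and from $\Lr=\bigoplus_jW_j$.
\end{proof}

\begin{remark}
In \cite{LR25} the matrix is completed over a whole cell. The points $\xi+p$ then
meet almost every $\Gamma$-orbit $2^n$ times, so the completions at different
$\xi$ have to be compatible with one another. Over $\frac12\Omega_0$ almost
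every orbit is met once, and no such condition arises.
\end{remark}

\section{Radial and Classical Scaling Functions}\label{sec:scaling}

For completeness we derive the last theorem of \cite{LR25}, essentially as is
done there. Let $\varphi\in L^2(\R^n)$, and suppose that its unitary Fourier
transform $\widehat\varphi$ is continuous at $0$. The classical criterion
(cf.\ \cite[Ch.~2 and~5]{Woj97}) says that $\varphi$ is a scaling function of a
dyadic MRA of $L^2(\R^n)$, in the Riesz sense, if and only if
\begin{enumerate}
\item[(a)] $(2\pi)^n\sum_{q\in I}|\widehat\varphi(\cdot+q)|^2$ lies between two
positive constants,
\item[(b)] $\widehat\varphi(2\,\cdot)=m\widehat\varphi$ for an $I$-periodic
function $m$ with $m|_Q\in L^2(Q)$,
\item[(c)] $\widehat\varphi(0)\neq0$.
\end{enumerate}
It is orthonormal exactly when the function in (a) equals $1$. The arguments of
Section~\ref{sec:mra} prove this too, if one takes the trivial group in place of
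$\Sn$, with $\varpi=\Delta=1$ and $\rho=0$.

Let $\alpha(\xi)=e^{-i(n-1)(\xi_1+\dots+\xi_n)/2}$. Translation by $q\in I$
multiplies $\alpha$ and $\Delta$ by the same sign and fixes $\Delta(2\,\cdot)$.
Hence $\alpha/\delta$ is invariant.

\begin{corollary}[{\cite[Thm.~5.1]{LR25}}]
Suppose that $\phi\in\Lr$ and a symmetric function $\varphi\in L^2(\R^n)$ satisfy
\begin{equation}\label{eq:classical}
 \Hk\phi=(2\pi)^{n/2}\alpha\,\widehat\varphi ,
\end{equation}
and that this function is continuous at $0$. Then $\phi$ is a radial scaling
function if and only if $\varphi$ is a classical one, and $\phi$ is orthonormal
if and only if $\varphi$ is.
\end{corollary}

\begin{proof}
The function in (a) is $P_\phi$. By Proposition~\ref{prop:basic} and
Theorem~\ref{thm:mra}, it remains to compare the two-scale relations when
$A\le P_\phi\le B$. They correspond to each other through
$\gamma\delta=\alpha m$. Since $P_\phi>0$, a periodic $m$ with
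$\widehat\varphi(2\,\cdot)=m\widehat\varphi$ is unique, and therefore symmetric.
It is bounded, because $|m(\xi)|^2P_\phi(\xi)\le P_\phi(2\xi)$. So either
relation gives both $m|_Q\in L^2(Q)$ and $\gamma\in X$.
\end{proof}

\begin{example}
Let $\Hk\phi=\alpha\one_Q$, the Shannon scaling function of
\cite[Ex.~5.2]{LR25}. For $p\in\Pi$ let $C_p$ be the union of the
$\Gamma$-images of $\frac12\Omega_0+p$, and put
$\beta^p=\alpha\delta^{-1}\one_{C_p}\in X$. Since $C_0=\frac12Q+I$, we have
$\gamma=\beta^0$. On $\frac12\Omega_0$ the matrix $G(\xi)$ is diagonal, with
entries $\alpha(\xi+p)$. By Theorem~\ref{thm:wavelets}, the formula
\[
 \Hk\psi^p(\xi)=\alpha(\xi)\,\one_{Q\cap C_p}(\xi/2),\qquad
 p\in\Pi\setminus\{0\},
\]
defines orthonormal wavelets. The sets $C_p$ replace the sets $p+\frac12Q+I$
used in \cite{LR25}, which are symmetric only when all entries of $p$ agree.
\end{example}

\section{Appendix: Compact Lie Groups}

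Langen and R\"osler indicate that their theorems extend to the adjoint action of
a compact connected Lie group $K$. The proofs in
Sections~\ref{sec:radial}--\ref{sec:wavelets} cover this case after a change of
notation. Let $n$ be the rank of $K$ and fix an invariant inner product. Replace
$\R^n$ by the Lie algebra of a maximal torus, $\Sn$ by the Weyl group $W$,
$\ch$ by a Weyl chamber, $I$ by the kernel of the exponential map of the torus,
and $\Z^n$ by $P=\{\mu:\langle\mu,I\rangle\subseteq2\pi\Z\}$. Let $\varpi$ be
the product and $\rho$ the half sum of the $d$ positive roots. For $Q$ take the
Voronoi cell of $I$, which is a $W$-invariant neighbourhood of $0$, and for
$\Pi$ take representatives of $\frac12I/I$. The numbers $n^2$, $n!$ and
$(2\pi)^n$ become $\dim K=n+2d$, $|W|$ and the volume of $Q$.

Formula \eqref{eq:HCIZ} holds with another positive constant $c_n$ \cite{HC57}.
By Weyl's character formula, the $S_\lambda$ are constant multiples of the
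irreducible characters of $K$, so they are bounded and invariant. The set
$\rho+P$ is $W$-stable and $2\rho\in P$, which gives
$\Delta(\xi+q)=\pm\Delta(\xi)$. Finally, an element of $\rho+P$ is either fixed
by a reflection or uniquely of the form $w(\lambda+\rho)$ with $\lambda\in P$
dominant. These are the only facts about the group that were used. Hence
Theorems~\ref{thm:mra} and~\ref{thm:wavelets} and Corollary~\ref{cor:existence}
hold for $K$, with $2^{\operatorname{rank}K}-1$ wavelets.

\end{document}
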